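\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Asymptotic neutrality of atoms and molecules in a quantized radiation field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Tr}{{\rm Tr\,}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\TF}{{\rm TF}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
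\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ electrons with spin that are attracted by static nuclei of total charge $Z$ and coupled to the quantized electromagnetic field with a smooth ultraviolet cutoff. We prove that a ground state can exist only if $N\le Z+C_\e Z^{11/12+\e}$. The fine structure constant and the cutoff are fixed but may have any size. In particular, the number of electrons that can be bound is finite, and its ratio to $Z$ tends to one as $Z\to\infty$.
\end{abstract}

\bigskip\noindent
{\bf AMS 2020 Subject Classification: 81V10, 81V45, 81Q10}

\medskip\noindent
{\it Key words:} Pauli-Fierz operator, maximal ionization, soft photons.

\medskip\noindent
{\it Running title:} Asymptotic neutrality in a quantized field

\section{Introduction}

In Schr\"odinger theory a nucleus of charge $Z$ binds only finitely many electrons \cite{R, Si}. Their number is less than $2Z+1$ \cite{L2} and it is $Z+o(Z)$ as $Z\to\infty$ \cite{LSST}, with a power law error \cite{FS, SSS}. The bound $Z+C$ holds in Hartree-Fock theory \cite{So}, and a recent preprint \cite{O} obtains it for the many-body Coulomb Hamiltonian. There are also bounds in a given external magnetic field \cite{L2, Se}. When the electrons interact with the quantized field, a ground state is known to exist for $N<Z+1$ \cite{BFS, GLL, LL}. We know of no result in the opposite direction, not even one showing that a single proton cannot bind arbitrarily many electrons. In this paper we prove such a bound and we show that large atoms and molecules are asymptotically neutral. No smallness of the coupling is assumed.

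\bigskip

We fix distinct points $R_1,\ldots,R_K\in\bR^3$ and positive numbers $z_1,\ldots,z_K$ with sum one. For an integer $Z\ge0$ let
$$
 V(x)=\sum_{a=1}^K\frac{Zz_a}{|x-R_a|},\qquad d(x)=\min_a|x-R_a|.
$$
The Pauli-Fierz Hamiltonian, in the units of \cite{ES}, is
\be
 H_{N,Z}=\sum_{j=1}^N\big[P_j^2-V(x_j)\big]+\sum_{i<j}\frac1{|x_i-x_j|}+H_f,
 \qquad P_j=\bsigma_j\cdot(\bp_j+\bA(x_j)).
\label{ham}
\ee
It acts on $\big(\bigwedge_1^NL^2(\bR^3,\bC^2)\big)\otimes\cF$. Here $\bp=-i\nabla$, $\bsigma$ denotes the Pauli matrices, and $\cF$ is the bosonic Fock space over $L^2(\bR^3,\bC^3)$. We write $X=(x_1,\ldots,x_N)$. A one-photon function is denoted by $f(y)$ in position space and by $\wh f(k)$ in momentum space. We set
$$
 a(f)=\sum_{\lambda=1}^3\int\ov{\wh f_\lambda(k)}\,a_\lambda(k)\,\rd k,\qquad
 \phi(f)=a(f)+a(f)^*,\qquad H_f=\al^{-1}\rd\Gamma(|k|),
$$
where $\al>0$ is the fine structure constant. The components of the vector potential are $A_m(x)=\phi(G^m_x)$, where $G^m_x(y)=G^m(y-x)$ and
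$$
 \wh G^m_\lambda(k)=\frac{\al^{1/2}}{2\pi}\,\frac{g(k)}{\sqrt{|k|}}
 \Big(\delta_{m\lambda}-\frac{k_mk_\lambda}{|k|^2}\Big),\qquad m,\lambda=1,2,3.
$$
The cutoff function $0\le g\le1$ is smooth, radial and supported in $\{|k|\le\Lambda\}$. As in \cite{LL}, we have added a longitudinal photon to avoid discontinuous polarization vectors. It does not couple to the electrons, so it affects neither the ground state energy nor the existence of a ground state. The index $m$ will often be suppressed, and it is summed over in norms.

The functions $G^m$ are real, so all $A_m(x)$ commute. A dyadic decomposition in $k$ gives
\be
 |G(y)|\le C(1+|y|)^{-5/2},\qquad|\nabla G(y)|\le C(1+|y|)^{-7/2}.
\label{decay}
\ee
We will use the standard bounds, valid for any real $s$,
\be
 \|a(f)\Phi\|\le\big\||k|^s\wh f\,\big\|\,\big\|\rd\Gamma(|k|^{-2s})^{1/2}\Phi\big\|,
 \qquad\|\phi(f)\Phi\|^2\le4\|a(f)\Phi\|^2+2\|f\|^2\|\Phi\|^2.
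\label{fock}
\ee

The operator \eqref{ham} is self-adjoint and bounded below on the domain of $\sum_j\bp_j^2+H_f$ for every $\al$ \cite{Hi, HH}. Let $E_{N,Z}$ be the bottom of its spectrum, with $E_{0,Z}=0$. Placing two trial states far apart shows that $E_{N,Z}\le E_{M,Z}+E_{N-M,0}$ for $0\le M\le N$ \cite{GLL, G}. Trial states without photons give $E_{M,0}\le e_0M$ with $e_0:=\|G\|^2$. Therefore
\be
 E_{N,Z}\le E_{N_-,Z}+E_{N_+,0}+e_0N_0\qquad\mbox{if}\quad N_-+N_++N_0=N.
\label{subadd}
\ee
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\al>0$, $\Lambda<\infty$ and $\e>0$. There is a constant $C$, depending only on $\e$, $\al$, $g$ and the $R_a$, $z_a$, such that if $Z\ge1$ and $E_{N,Z}$ is an eigenvalue of $H_{N,Z}$, then
\be
 N\le Z+CZ^{\frac{11}{12}+\e}.
\label{main}
\ee
\end{theorem}

{\it Remark 1.} Let $N_c(Z)$ be the largest $N$ for which a ground state exists. Since $N_c(Z)\ge Z$ by \cite{LL}, we obtain $N_c(Z)/Z\to1$ as $Z\to\infty$.

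\medskip

{\it Remark 2.} By \cite{GLL}, a ground state exists if $E_{N,Z}<\min_{M<N}(E_{M,Z}+E_{N-M,0})$. Hence these two numbers are equal whenever \eqref{main} is violated, i.e.\ the ionization energy vanishes.

\medskip

{\it Remark 3.} We do not expect the exponent to be optimal, and we do not obtain the analogue of the bound $Z+C$. The smoothness of $g$ enters through \eqref{decay}, so a sharp cutoff is not covered.

\medskip

The new difficulty is the self-energy. The proofs without a field move an outer electron to infinity and neglect its kinetic energy. At distance $R$ from an ion of excess charge $q$, this gains the Coulomb energy $q/R$. Here the removed electron needs a new photon cloud, at a cost of order one. Since there is no a priori bound on $R$, distant electrons have to be moved together with their own photons. The error in dividing the massless field between the two groups has the same long range as the Coulomb gain, and it is governed by the soft photons. The usual bound on these \cite{BFS, GLL} involves the size of the ion, which is what we cannot control.

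The key ingredient is therefore a bound on currents and soft photons that does not refer to the localization of the electrons. We write $H=H_{N,Z}$, $E=E_{N,Z}$ and $\|\Phi\|_\delta=\|(H-E+\delta)^{1/2}\Phi\|$. For a bounded $F:\bR^3\to\bC^3$ we define, on the form domain of $H$,
$$
 \la\Phi,J(F)\Phi'\ra=\sum_{j=1}^N\Big[\la P_j\Phi,\bsigma_j\cdot F(x_j)\Phi'\ra
 +\la\bsigma_j\cdot\ov{F(x_j)}\Phi,P_j\Phi'\ra\Big].
$$

\begin{theorem}\label{thm:soft}
Let $N\ge Z\ge1$.

1) If $v\in\bC^3$, $k\in\bR^3\setminus\{0\}$ and $\delta\ge N^{5/3}|k|$, then
\be
 \big|\la\Phi,J(ve^{ik\cdot x})\Phi'\ra\big|\le C|v|\,(N/\delta)^{1/2}\,\|\Phi\|_\delta\|\Phi'\|_\delta.
\label{current}
\ee

2) Let $\Psi$ be a normalized ground state. Then, for almost every $k$ and all $\delta\ge N^{5/3}|k|$,
\be
 \|a_\lambda(k)\Psi\|\le\delta^{-1/2}\|a_\lambda(k)\Psi\|_\delta\le CN^{4/3}|k|^{-1}\,{\bf 1}(|k|\le\Lambda).
\label{soft}
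\ee
In particular,
\be
 \la\Psi,\rd\Gamma(|k|^{-2s})\Psi\ra\le C_sN^{8/3},\qquad0\le s<\tfrac12.
\label{moment}
\ee
\end{theorem}

The idea behind this theorem comes from the work of Erd\H os and Solovej \cite{ES} on the energy of large atoms. They localize the electrons onto boxes and remove the local value of the vector potential by a separate gauge transformation in each box. We use their argument almost directly in Section \ref{sec:kin}. For Theorem \ref{thm:soft} it has to be applied to the exact many-body energy. Overlapping boxes with different gauges would then destroy the antisymmetry, so we separate the boxes by thin corridors and discard the electrons in them. The estimate \eqref{current} may be viewed as a quantitative form of Bloch's theorem that ground states carry no net current \cite{B}.

Three other tools are borrowed. We deduce screening from the energy asymptotics, as in \cite{FS, SSS}. We average over cuts by planes, as was done in \cite{FKN, FNV} for the liquid drop and Thomas-Fermi-Dirac-von Weizs\"acker models. The photons are localized by the method of \cite{DG}, which was applied to binding in \cite{GLL, LL}.

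Throughout, $C$ and $c$ are positive constants that may depend on $\al$, $g$ and the $R_a$, $z_a$, but not on $N$ or $Z$.

\section{Reduction to Three Lemmas}

{\it Proof of Theorem \ref{thm:main}.} Let $\Psi$ be a normalized ground state and let $\la\,\cdot\,\ra$ denote the expectation in $\Psi$. We use two length scales,
\be
 r=N^{-2/7},\qquad w=N^{11/12}.
\label{scales}
\ee
We may assume that $N\ge Z$, and that $N$ is so large that $w\ge1+\max_a|R_a|$. Define the following functions of $X$:
$$
\begin{aligned}
 n&=\#\{j:d(x_j)\ge r\},&n_0&=\#\{j:r\le d(x_j)\le4r\},\\
 n_1&=\#\{j:4r\le d(x_j)\le26w\},\qquad&n_2&=\#\{j:|x_j|\ge24w\}.
\end{aligned}
$$
Then $n\le n_0+n_1+n_2$. The first lemma, proven in Section \ref{sec:screen}, says that the electrons within distance $r$ of the nuclei neutralize them.

\begin{lemma}\label{lm:screen}
There is a function $Q(X)\ge1$ with $\la Q^2\ra\le CN^{12/7}$ such that, for every $X$, we have $N-n\le Z+Q$, $n_0\le Q$ and
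\be
 V(x)-\sum_{j:\,d(x_j)<r}\frac1{|x-x_j|}\le\frac Q{d(x)}\qquad\mbox{if}\quad d(x)\ge r.
\label{screen}
\ee
\end{lemma}

The other two lemmas express that nothing is gained by removing outer electrons. They are proven in Section \ref{sec:remove}. Up to distances of order $w$ the photons can be left behind.

\begin{lemma}\label{lm:near}
There is a function $u$ on $\bR^3$ with $0\le u\le d$, $u=0$ on $\{d\le r\}$ and $u\ge d/4$ on $\{4r\le d\le26w\}$, such that
\be
 \Big\la\sum_{i<j}\frac{\max\{u(x_i),u(x_j)\}}{|x_i-x_j|}-\sum_ju(x_j)V(x_j)\Big\ra\le Cw\la n\ra.
\label{near}
\ee
\end{lemma}

At larger distances we divide the photon field. This is where Theorem \ref{thm:soft} is needed.

\begin{lemma}\label{lm:far}
There is a function $U$ on $\bR$ with $U=0$ on $(-\infty,w]$, $0\le U'\le1$, and $U'=1$ on $[6w,\infty)$, such that $u_\nu(x)=U(\nu\cdot x)$ satisfies, for $0<s<\frac12$,
\be
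 \int_{S^2}\Big\la\sum_{i<j}\frac{|u_\nu(x_i)-u_\nu(x_j)|}{|x_i-x_j|}-\sum_ju_\nu(x_j)V(x_j)\Big\ra\rd\nu
 \le Cw\la n\ra+C_sN^{11/3}w^{-1-2s}.
\label{far}
\ee
\end{lemma}

Like $u$, the function $u_\nu$ lies between $0$ and $d$ and vanishes on $\{d\le r\}$. In both \eqref{near} and \eqref{far} we combine the attraction with those pairs in which exactly one electron has $d<r$. By \eqref{screen}, these terms together are at least $-Qn$. All other pairs contribute nonnegative terms.

Consider two electrons that are counted in $n_1$ and have the same nearest nucleus. Then $|x_i-x_j|\le2\max\{d(x_i),d(x_j)\}$, so this pair contributes at least $\frac18$ to \eqref{near}. There are at least $\frac12(n_1^2/K-n_1)$ such pairs.

Next, let $|x|\ge|x'|$ and $|x|\ge24w$. If $\nu\cdot x\ge|x|/2$, then
$$
 |u_\nu(x)-u_\nu(x')|\ge\min\{|\nu\cdot(x-x')|,|x|/4\}\ge\tfrac18|\nu\cdot(x-x')|.
$$
Integrating over these $\nu$, we see that each pair counted in $n_2$ contributes at least a positive constant to \eqref{far}.

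Altogether,
$$
 \la n^2\ra\le3\la n_0^2+n_1^2+n_2^2\ra\le C\la Q^2+Qn+wn\ra+C_sN^{11/3}w^{-1-2s}.
$$
We may assume $\e<\frac1{12}$, and we take $s=\frac12-\e$. The Schwarz inequality and \eqref{scales} give $\la n^2\ra\le C_\e N^{11/6+2\e}$. Hence
$$
 N-Z\le\la n+Q\ra\le C_\e N^{11/12+\e}.
$$
This implies $N\le C_\e Z$, and then \eqref{main}. $\Box$

\section{Screening the nuclei}\label{sec:screen}

\subsection{Removing the field from the kinetic energy}\label{sec:kin}

\begin{lemma}\label{lm:kin}
For every normalized $\Phi$ in the form domain of $H$ there is an operator $0\le\gamma\le1$ on $L^2(\bR^3,\bC^2)$, with the same one-particle density as $\Phi$, such that
\be
 \Big(1-\frac1{2N}\Big)\Tr\bp^2\gamma\le\Big\la\Phi,\Big(\sum_jP_j^2+H_f\Big)\Phi\Big\ra+CN^2.
\label{kin}
\ee
\end{lemma}

{\it Proof.} Let $\xi\in C_0^\infty(\bR^3)$ be real and even with $\int\xi^2=1$. For $0<\ell\le1$ put $\xi_q(x)=\ell^{-3/2}\xi((x-q)/\ell)$. Let $\gamma_q$ be the one-electron density matrix of the antisymmetric state $\exp\big(i\bA(q)\cdot\sum_jx_j\big)\Phi$. Then $0\le\gamma_q\le1$, and $\gamma_q$ has the same density as $\Phi$. The operator $\gamma=\int\xi_q\gamma_q\xi_q\,\rd q$ inherits both properties, and
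$$
 \Tr\bp^2\gamma=N\int\|(\bp_1+\bA(q))\xi_q(x_1)\Phi\|^2\,\rd q.
$$
With the local average $\bA_\ell(x)=\int\xi_q(x)^2\bA(q)\,\rd q$ we write
$$
 (\bp+\bA(q))\xi_q=\xi_q(\bp+\bA_\ell)+\big[\xi_q(\bA(q)-\bA_\ell)-i\nabla\xi_q\big].
$$
The cross term vanishes after the $q$ integration. By \eqref{fock} with $s=-\frac12$, and since $\xi$ is even,
$$
 |\bA(q)-\bA_\ell(x)|^2\le C\ell^2(H_f+1)\quad\mbox{on supp}\,\xi_q,\qquad
 |\bA_\ell(x)-\bA(x)|^2\le C\ell^4(H_f+1).
$$
The Schwarz inequality now gives
$$
 \Tr\bp^2\gamma\le(1+\ell^2)\sum_j\|(\bp_j+\bA(x_j))\Phi\|^2+CN\ell^2\la\Phi,(H_f+1)\Phi\ra+CN\ell^{-2}.
$$
We have $(\bp+\bA)^2=P^2-\bsigma\cdot\bB$ with $\bB=\nabla\times\bA$, and $-\sum_j\bsigma_j\cdot\bB(x_j)\le\frac12H_f+CN^2$ by \eqref{fock}. We choose $\ell^2=c/N$ with a small $c$ and divide by $1+\ell^2$. $\Box$

\bigskip

Let $N\ge Z$. Filling the hydrogen levels and averaging over the nuclei gives $\Tr(\frac14\bp^2-2V)\gamma\ge-CZ^2N^{1/3}$. Thus \eqref{kin} implies
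\be
 \tfrac14\Tr\bp^2\gamma+\Tr V\gamma\le\la\Phi,H\Phi\ra+CN^{7/3}.
\label{apriori0}
\ee
Since $E\le e_0N$, we obtain the form bounds
\be
 \sum_jV(x_j)\le H-E+CN^{7/3},\qquad\sum_jP_j^2\le2(H-E)+CN^{7/3}.
\label{apriori}
\ee

\subsection{Comparison with Thomas-Fermi theory}

{\it Proof of Lemma \ref{lm:screen}.} Let $D(f)=\frac12\iint f(x)f(x')|x-x'|^{-1}\rd x\,\rd x'$. Let $\varrho_\TF$, $V_\TF=V-\varrho_\TF*|x|^{-1}$ and $E_\TF$ be the density, potential and energy of the neutral Thomas-Fermi molecule. We recall from \cite{L1} that
\be
 \int\varrho_\TF=Z,\qquad\varrho_\TF=(3\pi^2)^{-1}V_\TF^{3/2},\qquad0\le V_\TF\le\min\{Zd^{-1},Cd^{-4}\}.
\label{tf}
\ee
Let $E^{\rm nf}_Z$ be the ground state energy of $Z$ electrons without the field. The results on the Scott correction \cite{IS, SS} include the bounds
\be
 E_Z^{\rm nf}\le E_\TF+CZ^2,\qquad\Tr[\bp^2-V_\TF]_--D(\varrho_\TF)\ge E_\TF-CZ^2,
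\label{scott}
\ee
where the trace is the sum of the negative eigenvalues on $L^2(\bR^3,\bC^2)$. By \eqref{subadd} and a trial state without photons, $E\le E_Z^{\rm nf}+e_0N\le E_\TF+CN^2$.

Let $\varrho_X$ be the sum of the uniform unit charges on the spheres of radius $1/N$ about the points $x_j$, and put $\cD(X)=D(\varrho_X-\varrho_\TF)$. By \eqref{tf},
$$
 \int_{|x'-x|\le1/N}\frac{\varrho_\TF(x')}{|x-x'|}\,\rd x'\le CZ^{3/2}N^{-1/2}\le CN.
$$
Hence Newton's theorem gives
$$
 \sum_{i<j}\frac1{|x_i-x_j|}\ge D(\varrho_X)-\frac{N^2}2
 \ge\cD(X)+\sum_j(\varrho_\TF*|x|^{-1})(x_j)-D(\varrho_\TF)-CN^2.
$$
We apply Lemma \ref{lm:kin} to $\Psi$. Since $\Tr\bp^2\gamma\le CN^{7/3}$ by \eqref{apriori0}, we get
$$
 E\ge\Tr(\bp^2-V_\TF)\gamma-D(\varrho_\TF)+\la\cD\ra-CN^2\ge E_\TF+\la\cD\ra-CN^2.
$$
Therefore $\la\cD\ra\le CN^2$. We define $Q=C_1\big(r^{-3}+(r\cD)^{1/2}\big)$ with a large constant $C_1$. Then $\la Q^2\ra\le CN^{12/7}$.

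If $f$ is supported in $\{d\le5r\}$ and has Lipschitz constant at most $C/r$, then
\be
 \Big|\sum_jf(x_j)-\int f\varrho_\TF\Big|\le\|\nabla f\|_\infty+C\|\nabla f\|_2\,\cD^{1/2}\le\frac Q2.
\label{test}
\ee
We use this three times. Taking $0\le f\le1$ with $f=1$ on $\{d\le r\}$, we get $N-n\le Z+Q$. Next we take $0\le f\le1$ with $f=1$ on $\{r\le d\le4r\}$ and $f=0$ on $\{d\le r/2\}$. Then $\int f\varrho_\TF\le Cr^{-3}$, so $n_0\le Q$.

Finally, let $d(x)\ge r$. We take $f(x')=d(x)f_0(x')/|x-x'|$, where $0\le f_0\le1$ equals one on $\{d\le r/4\}$ and vanishes on $\{d\ge r/2\}$. By \eqref{test}, the left side of \eqref{screen} is at most
$$
 V_\TF(x)+\int\frac{(1-f_0(x'))\varrho_\TF(x')}{|x-x'|}\,\rd x'+\frac Q{2d(x)}.
$$
The first two terms are bounded by $Cr^{-3}/d(x)$, by \eqref{tf} and Newton's theorem. This proves \eqref{screen}. $\Box$

\section{Removing the outer electrons}\label{sec:remove}

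All partitions of unity will be built from one smooth nondecreasing function $\beta:\bR\to[0,\pi/2]$ with $\beta=0$ on $(-\infty,-1]$ and $\beta(t)+\beta(-t)=\pi/2$.

Let $\chi_\tau$ be finitely many real Lipschitz functions on $\bR^3$ with $\sum_\tau\chi_\tau^2=1$, and let $I=\sum_\tau|\nabla\chi_\tau|^2$. The IMS formula for one electron reads
\be
 \sum_\tau\|P\chi_\tau\Phi\|^2=\|P\Phi\|^2+\la\Phi,I\Phi\ra.
\label{ims}
\ee
Moreover, $P\chi=\chi P-i\bsigma\cdot\nabla\chi$ and the Schwarz inequality give
\be
 \|(P+\bsigma\cdot F)\chi\Phi\|^2\le\|P\chi\Phi\|^2+2\,\re\la P\Phi,\chi^2\bsigma\cdot F\Phi\ra
 +\big\||\nabla\chi|\Phi\big\|^2+2\|\chi F\Phi\|^2.
\label{shift}
\ee
Here the components of $F(x)$ may be real numbers or commuting field operators.

\subsection{Leaving the photons behind}

\begin{lemma}\label{lm:discard}
Let $\chi_-^2+\chi_0^2=1$ be a partition as above and put $\theta=\chi_0^2$. Let $\psi$ be real and smooth in a neighborhood of ${\rm supp}\,\chi_-$, with bounded gradient. Then, as forms,
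\be
\begin{split}
 \sum_{i<j}&\frac{\max\{\theta(x_i),\theta(x_j)\}}{|x_i-x_j|}-\sum_j\theta(x_j)V(x_j)\\
 &\le H-E+J(\chi_-^2\nabla\psi)+\sum_j\big(2I+2\chi_-^2|\nabla\psi|^2+e_0\theta\big)(x_j).
\end{split}
\label{discard}
\ee
\end{lemma}

{\it Proof.} For $S\subset\{1,\ldots,N\}$ let $H_S$ be the operator $H_{|S|,Z}$ acting on the field and on the electrons in $S$. The vector
$$
 \Phi_S=\prod_{j\in S}e^{i\psi(x_j)}\chi_-(x_j)\prod_{j\notin S}\chi_0(x_j)\,\Phi
$$
is antisymmetric in these electrons. Hence \eqref{subadd} gives
$$
 \la\Phi_S,H_S\Phi_S\ra\ge\big(E-e_0(N-|S|)\big)\|\Phi_S\|^2.
$$
We sum over $S$. The right side becomes the expectation of $E-e_0\sum_j\theta(x_j)$ in $\Phi$. On the left side the field energies add up to $\la\Phi,H_f\Phi\ra$. The attraction of the $j$-th electron acquires the factor $1-\theta(x_j)$. The repulsion of a pair acquires the factor
$$
 (1-\theta(x_i))(1-\theta(x_j))\le1-\max\{\theta(x_i),\theta(x_j)\}.
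$$
The kinetic energies add up to $\sum_j\|(P_j+\bsigma_j\cdot\nabla\psi(x_j))\chi_-(x_j)\Phi\|^2$, which we estimate by \eqref{shift} and \eqref{ims}. $\Box$

\bigskip

{\it Proof of Lemma \ref{lm:near}.} We take the expectation of \eqref{discard} in $\Psi$, with $\psi=0$ and
$$
 \chi_0=\sin\beta(2d/\ell-3),\qquad\chi_-=\cos\beta(2d/\ell-3).
$$
Then $\theta=\theta_\ell$ vanishes on $\{d\le\ell\}$ and equals one on $\{d\ge2\ell\}$. For $\ell\ge r$ the right side is at most $C(\ell^{-2}+1)\la n\ra$. We integrate over $r\le\ell\le13w$ and use $1/r\le w$. This gives \eqref{near} with $u=\int_r^{13w}\theta_\ell\,\rd\ell$. The stated properties of $u$ follow from $\min\{d/2,13w\}-r\le u\le(d-r)_+$. $\Box$

\subsection{Dividing the photon field}

{\it Proof of Lemma \ref{lm:far}.} We cut along the plane $\{\nu\cdot x=\ell\}$. With $t=\nu\cdot x-\ell$, the electrons are localized by
$$
 \chi_\pm=\sin\beta(\pm2t/w-5),\qquad\chi_0=\cos\beta(2|t|/w-5).
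$$
Thus $\chi_\pm$ is supported in $\{\pm t\ge2w\}$, while $\chi_0$ and $I$ are supported in $\{|t|\le3w\}$. The photons are localized by
$$
 \eta_\pm(y)=\sin\beta\big(\pm(\nu\cdot y-\ell)/w\big),\qquad\eta_-^2+\eta_+^2=1.
$$
Let $\cW:\cF\to\cF\otimes\cF$ be the second quantization of the isometry $f\mapsto(\eta_-f,\eta_+f)$. Let $\bA^\pm$ and $H_f^\pm$ be the field operators on the two factors. Then
$$
 \cW^*(H_f^-+H_f^+)\cW=\al^{-1}\rd\Gamma\big(\eta_-|k|\eta_-+\eta_+|k|\eta_+\big).
$$
This has finite expectation in $\Psi$, because $\eta_\pm$ are bounded on $H^{1/2}$ and the photon number is finite by \eqref{moment}.

To compute the kinetic energy, we decompose
$$
 (G_x,0)=(\eta_-^2G_x,\eta_+\eta_-G_x)+(\eta_+^2G_x,-\eta_-\eta_+G_x).
$$
The first vector is the image of $\eta_-G_x$ under the isometry. The second is orthogonal to the range of the isometry and has norm $\|\eta_+G_x\|$. On the range of $\cW$ its field operator therefore only creates a photon, and the result is orthogonal to that range. The same applies to $(0,G_x)$. With $h_x^\pm:=(1-\eta_\pm)G_x$, and using that all these functions are real, we obtain
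\be
 \|\bsigma\cdot(\bp+\bA^\pm(x))\cW\Phi\|^2
 =\big\|\big(P-\bsigma\cdot\phi(h_x^\pm)\big)\Phi\big\|^2+\big\la\Phi,\|\eta_\mp G_x\|^2\Phi\big\ra.
\label{split}
\ee

For $\tau\in\{-,0,+\}^N$ let $\Psi_\tau=\cW\prod_j\chi_{\tau_j}(x_j)\Psi$, and let $N_-,N_0,N_+$ be the sizes of the three groups of electrons. The vector $\Psi_\tau$ is antisymmetric within each group. We let $H_{N_-,Z}$ act on the group $-$ and the first Fock space, and $H_{N_+,0}$ on the group $+$ and the second one. By \eqref{subadd},
$$
 \la\Psi_\tau,(H_{N_-,Z}+H_{N_+,0}+e_0N_0)\Psi_\tau\ra\ge E\|\Psi_\tau\|^2.
$$
We sum over $\tau$ and subtract $\la H\ra=E$. Put $\theta=\theta_{\nu,\ell}=1-\chi_-^2$. The attraction of the $j$-th electron is lost with weight $\theta(x_j)$. The repulsion of a pair is lost with weight at least
$$
 \theta(x_i)(1-\theta(x_j))+\theta(x_j)(1-\theta(x_i))\ge|\theta(x_i)-\theta(x_j)|.
$$
For the kinetic energy we use \eqref{split}, \eqref{shift} and \eqref{ims}. The result is
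\be
 \Big\la\sum_{i<j}\frac{|\theta(x_i)-\theta(x_j)|}{|x_i-x_j|}-\sum_j\theta(x_j)V(x_j)\Big\ra
 \le\cE_1+\cE_2+\cE_3+\cE_4,
\label{cut}
\ee
where
\begin{align*}
 \cE_1&=\sum_j\big\la(2I+e_0\chi_0^2)(x_j)\big\ra,\\
 \cE_2&=\al^{-1}\big\la\rd\Gamma\big(\eta_-|k|\eta_-+\eta_+|k|\eta_+-|k|\big)\big\ra,\\
 \cE_3&=\sum_j\sum_\pm\Big[2\|\chi_\pm(x_j)\phi(h^\pm_{x_j})\Psi\|^2
 +\big\la\chi_\pm(x_j)^2\|\eta_\mp G_{x_j}\|^2\big\ra\Big],\\
 \cE_4&=-2\,\re\sum_j\sum_\pm\big\la P_j\Psi,\chi_\pm(x_j)^2\,\bsigma_j\cdot\phi(h^\pm_{x_j})\Psi\big\ra.
\end{align*}

\subsection{Averaging over the planes}

Let $\zeta\in C_0^\infty(\bR)$ be even, nonincreasing on $[0,\infty)$, equal to one on $[-1,1]$ and supported in $[-2,2]$. For $L\ge8w$ we use the weight
$$
 \mu_L(\ell)=\zeta(\ell/L)-\zeta(\ell/4w)=\int_\bR\wh\mu_L(q)e^{iq\ell}\,\rd q.
$$
It satisfies $0\le\mu_L\le1$, it vanishes for $|\ell|\le4w$, and
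\be
 \int|\wh\mu_L(q)|\big(1+|wq|^{1/2}\big)\rd q\le C.
\label{weight}
\ee
We will show that, uniformly in $L$ and $\nu$,
\be
 \int_\bR\mu_L(\ell)\,(\cE_1+\cE_2+\cE_3+\cE_4)\,\rd\ell\le Cw\la n\ra+C_sN^{11/3}w^{-1-2s}.
\label{errors}
\ee

This implies the lemma. Indeed, each $\cE_i$ is invariant under $(\nu,\ell)\to(-\nu,-\ell)$. After integration over $\nu$, the bound \eqref{errors} therefore also holds for the integral over $\ell>0$. We insert \eqref{cut} and let $L\to\infty$. By monotone convergence we get \eqref{far} with
$$
 U(\nu\cdot x)=\int_0^\infty\big(1-\zeta(\ell/4w)\big)\theta_{\nu,\ell}(x)\,\rd\ell.
$$
The attraction stays finite in the limit, since $u_\nu V\le Z$. We have $U(t)=0$ for $t\le w$, and $U'(t)$ is an average of $1-\zeta(\ell/4w)$ over $t+2w\le\ell\le t+3w$. Hence $U$ has the stated properties.

It remains to prove \eqref{errors}. We treat the four terms in turn.

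\medskip

{\it The discarded electrons.} If $|\ell|\ge4w$, the layer $|\nu\cdot x-\ell|\le3w$ lies in $\{|x|\ge w\}\subset\{d\ge r\}$. Thus $\int\mu_L\cE_1\,\rd\ell\le Cw\la n\ra$.

\medskip

{\it The field energy.} The following one-photon estimate is proven in Appendix \ref{sec:app}.

\begin{lemma}\label{lm:photon}
For $f\in H^{1/2}(\bR^3)$ and $0<s<\frac12$,
$$
 \int_\bR\Big[\sum_\pm\la\eta_\pm f,|k|\eta_\pm f\ra-\la f,|k|f\ra\Big]_+\rd\ell
 \le C_sw^{-2s}\big\||k|^{-s}\wh f\,\big\|^2.
$$
\end{lemma}

We apply it to the eigenfunctions of the one-photon density matrix of $\Psi$. By \eqref{moment} this gives $\int\mu_L\cE_2\,\rd\ell\le C_sN^{8/3}w^{-2s}$.

\medskip

{\it The quadratic term.} Let $x\in{\rm supp}\,\chi_\pm$ and $t=|\nu\cdot x-\ell|$, so that $t\ge2w$. Both $h=h_x^\pm$ and $\eta_\mp G_x$ are supported in $\{y:|\nu\cdot(y-x)|\ge t/2\}$. By \eqref{decay} their squared norms are at most $Ct^{-2}$. For $|z|\le t/4$ we have
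$$
 \|h(\cdot+z)-h\|^2\le C|z|^2t^{-4}+C|z|\int_{\bR^2}(t+|y_\perp|)^{-5}\rd y_\perp\le C|z|t^{-3}.
$$
The first term comes from the increment of $G$. The second comes from the increment of $\eta_\pm$, which has total variation one along $\nu$. Since $0<s<\frac12$, it follows that
$$
 \big\||k|^s\wh h\big\|^2=C_s\int\frac{\|h(\cdot+z)-h\|^2}{|z|^{3+2s}}\,\rd z\le C_st^{-2-2s}.
$$
We use \eqref{fock} for each fixed $X$, integrate over $\ell$, and apply \eqref{moment}. This yields
$$
 \int\mu_L\cE_3\,\rd\ell\le C_sN\big(N^{8/3}w^{-1-2s}+w^{-1}\big).
$$

\medskip

{\it The linear term.} Here the Schwarz inequality is insufficient, because the total kinetic energy is too large. We integrate over $\ell$ first and then use \eqref{current}. We have
$$
 \int\mu_L\cE_4\,\rd\ell=-2\,\re\sum_j\la P_j\Psi,\bsigma_j\cdot\phi(\Theta_{x_j})\Psi\ra,
 \qquad\Theta_x:=\int\mu_L(\ell)\sum_\pm\chi_\pm(x)^2h_x^\pm\,\rd\ell.
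$$
For fixed $L$ the functions $\Theta_x$ are real and bounded in $L^2$, uniformly in $x$. Regarding $\chi_\pm$ and $\eta_\pm$ as functions of the signed distance from the plane, we define
$$
 M_q(t')=\int_\bR e^{-iqt}\sum_\pm\chi_\pm(t)^2\big(1-\eta_\pm(t+t')\big)\rd t,
 \qquad f_q(y)=M_q(\nu\cdot y)G(y).
$$
Then
\be
 \Theta_x(y)=\int\wh\mu_L(q)\,e^{iq\nu\cdot x}f_q(y-x)\,\rd q.
\label{plane}
\ee
We have $M_q=0$ on $[-w,w]$ and $|M_q'|\le2$. Hence $f_q$ vanishes for $|y|\le w$, and $|f_q|\le C|y|^{-3/2}$, $|\nabla f_q|\le C|y|^{-5/2}$. In a smooth dyadic decomposition, the piece of $f_q$ at $|y|\sim2^l$ has norm at most $C$, and its gradient has norm at most $C2^{-l}$. Interpolating and summing over $2^l\ge cw$ gives
\be
 \big\||k|^b\wh f_q\big\|\le C_bw^{-b},\qquad0<b<1.
\label{fq}
\ee

We move the creation operator to the other side of the inner product and use
$$
 a_\lambda(k)P_j=P_ja_\lambda(k)+\bsigma_j\cdot\wh G_{x_j,\lambda}(k).
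$$
This is allowed because, by \eqref{soft}, $a_\lambda(k)\Psi$ is square integrable in $k$ with values in the form domain. We obtain
\be
 \Big|\int\mu_L\cE_4\,\rd\ell\Big|\le
 2\sum_\lambda\int_{|k|\le\Lambda}\big|\la\Psi,J(F_{k,\lambda})a_\lambda(k)\Psi\ra\big|\,\rd k
 +CN\sup_x\int|\Theta_x||G_x|\,\rd y,
\label{normal}
\ee
where $F_{k,\lambda}(x)=\ov{\wh\Theta_{x,\lambda}(k)}$. The last term is at most $CN\int_{|y|\ge w}|y|^{-4}\rd y\le CN/w$.

By \eqref{plane}, $F_{k,\lambda}$ is a superposition of the plane waves $e^{i(k-q\nu)\cdot x}$, with amplitudes bounded by $|\wh\mu_L(q)||\wh f_q(k)|$. We apply both parts of Theorem \ref{thm:soft} with $\delta=N^{5/3}(|k|+|q|)$. Since $\|\Psi\|_\delta=\delta^{1/2}$,
$$
 \big|\la\Psi,J(ve^{i(k-q\nu)\cdot x})a_\lambda(k)\Psi\ra\big|
 \le C|v|N^{8/3}\big(|k|^{-1/2}+|q|^{1/2}|k|^{-1}\big).
$$
The Schwarz inequality and \eqref{fq}, with $b=2s$ and $b=s$ respectively, give
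$$
 \int_{|k|\le\Lambda}|\wh f_q(k)||k|^{-1/2}\rd k\le C_sw^{-2s},\qquad
 \int_{|k|\le\Lambda}|\wh f_q(k)||k|^{-1}\rd k\le C_sw^{-s}.
$$
In view of \eqref{weight}, the first term in \eqref{normal} is at most $C_sN^{8/3}w^{-2s}$.

\medskip

Since $1\le w\le N$, the four bounds add up to \eqref{errors}. This completes the proof of Lemma \ref{lm:far}. $\Box$

\section{Currents and soft photons: proof of Theorem \ref{thm:soft}}

From the preceding sections we use only \eqref{apriori} and Lemma \ref{lm:discard}, neither of which depends on Theorem \ref{thm:soft}.

\subsection{Localization onto slabs}

Let $v\in\bR^3$ be a unit vector and let $F(x)=v\cos(k\cdot x-\vartheta_0)$ with $\vartheta_0\in\bR$. We claim that for all real $t$
\be
 -tJ(F)\le C\big(H-E+Nt^2+N^{5/3}|k|\big).
\label{boost}
\ee
Put $b=|k|N^{-2/3}$. If $b\ge\frac14$, the claim follows from $-tJ(F)\le\sum_jP_j^2+Nt^2$ and \eqref{apriori}. So let $b<\frac14$.

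For a phase $\vartheta$, the zeros of $\cos(k\cdot x-\vartheta)$ divide space into slabs. Let $\rho(x)$ be the distance from $k\cdot x-\vartheta$ to the set $\frac\pi2+\pi\bZ$. We apply Lemma \ref{lm:discard} with
$$
 \chi_-=\sin\beta(2\rho/b-3),\qquad\chi_0=\cos\beta(2\rho/b-3),\qquad
 \psi(x)=t\,(v\cdot x)\,{\rm sgn}\cos(k\cdot x-\vartheta).
$$
Thus each slab has its own linear gauge function. The jumps of $\psi$ lie inside the corridors $\{\rho<b\}$, where $\chi_-$ vanishes. We have
$$
 \chi_-^2\nabla\psi=tv\,S(k\cdot x-\vartheta),
$$
where $S$ is even, $2\pi$-periodic and of mean zero, and where
$$
 S_1:=\frac1{2\pi}\int_0^{2\pi}S(\vartheta)\cos\vartheta\,\rd\vartheta\ge c.
$$

We drop the repulsion in \eqref{discard} and average over $\vartheta\in[0,2\pi]$ with the probability density $(1+\cos(\vartheta-\vartheta_0))/2\pi$. The average of $\chi_-^2\nabla\psi$ is exactly $tS_1F$. A given point lies in $\{\rho\le2b\}$ with probability at most $Cb$. Hence the averages of $\theta$ and $I$ are at most $Cb$ and $C|k|^2/b$. We conclude that
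$$
 -tS_1J(F)\le H-E+2Nt^2+CN|k|^2b^{-1}+Cb\sum_j\big(e_0+V(x_j)\big).
$$
By \eqref{apriori} and the choice of $b$, this proves \eqref{boost}.

Choosing $t=\pm(\delta/N)^{1/2}$ in \eqref{boost}, we get
$$
 \pm J(F)\le C(N/\delta)^{1/2}(H-E+\delta).
$$
Since the form $J(F)$ is symmetric, this is the bound \eqref{current} for $F$. A complex plane wave is a linear combination of four such fields, so part 1) follows.

\subsection{Bound on the soft photons}

Commuting $a_\lambda(k)$ through the equation $H\Psi=E\Psi$ gives the standard pull-through formula (see e.g.\ \cite{BFS}): for almost every $k$,
$$
 a_\lambda(k)\Psi=-\big(H-E+\al^{-1}|k|\big)^{-1}\,\Xi,\qquad\Xi:=J\big(\wh G_\lambda(k)e^{-ik\cdot x}\big)\Psi.
$$
This vanishes for $|k|>\Lambda$. Let $\delta_k=N^{5/3}|k|$. Since $\|\Psi\|_{\delta_k}=\delta_k^{1/2}$, part 1) gives
$$
 \|(H-E+\delta_k)^{-1/2}\,\Xi\|\le CN^{1/2}|k|^{-1/2}.
$$
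For $\delta\ge\delta_k$ the spectral theorem then yields
$$
 \|a_\lambda(k)\Psi\|_\delta\le C\Big(\frac N{|k|}\Big)^{1/2}
 \sup_{e\ge0}\frac{(e+\delta)^{1/2}(e+\delta_k)^{1/2}}{e+\al^{-1}|k|}
 \le C\Big(\frac N{|k|}\Big)^{1/2}\frac{(\delta\delta_k)^{1/2}}{|k|}
 =C\delta^{1/2}\frac{N^{4/3}}{|k|}.
$$
This is \eqref{soft}, and \eqref{moment} follows by integration over $|k|\le\Lambda$. $\Box$

\appendix

\section{Proof of Lemma \ref{lm:photon}}\label{sec:app}

Let $R_e=(-\Delta+e)^{-1}$ for $e>0$. From $|k|=\pi^{-1}\int_0^\infty(1-eR_e)e^{-1/2}\rd e$ we get
\be
 \sum_\pm\la\eta_\pm f,|k|\eta_\pm f\ra-\la f,|k|f\ra=\frac1\pi\int_0^\infty Y(e,\ell)\,e^{1/2}\,\rd e,
\label{resolvent}
\ee
where
$$
 Y(e,\ell)=\la f,R_ef\ra-\sum_\pm\la\eta_\pm f,R_e\eta_\pm f\ra.
$$
Put $I_\eta=\sum_\pm|\nabla\eta_\pm|^2$. We use $\eta_\pm\varphi$, with $\varphi\in H^1$, as trial functions in the variational principle for $R_e$. Together with the IMS formula this gives
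$$
 \sum_\pm\la\eta_\pm f,R_e\eta_\pm f\ra\ge2\,\re\la f,\varphi\ra-\la\varphi,(-\Delta+e+I_\eta)\varphi\ra.
$$
Let $u=R_ef$ and take $\varphi=(1-\kappa)u$ with a smooth cutoff function $\kappa$. Completing the square, we find
\be
 Y(e,\ell)\le\|\nabla(\kappa u)\|^2+e\|\kappa u\|^2+\int I_\eta(1-\kappa)^2|u|^2.
\label{Y}
\ee

For $e\ge w^{-2}$ we choose $\kappa=0$. Since $\int I_\eta\,\rd\ell=C/w$, the integral over $\ell$ of the right side of \eqref{Y} equals $Cw^{-1}\la f,R_e^2f\ra$.

For $e<w^{-2}$ we choose $\kappa(y)=\zeta\big(e^{1/2}(\nu\cdot y-\ell)\big)$, which equals one on the support of $I_\eta$. The integral over $\ell$ is then at most
$$
 Ce^{-1/2}\big(\|\nabla u\|^2+e\|u\|^2\big)=Ce^{-1/2}\la f,R_ef\ra.
$$

The right side of \eqref{Y} is nonnegative. Hence the integral over $\ell$ of the positive part of \eqref{resolvent} is bounded by $C\int\omega(k)|\wh f(k)|^2\rd k$, where
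$$
 \omega(k)=\int_0^{w^{-2}}\frac{\rd e}{k^2+e}+\frac1w\int_{w^{-2}}^\infty\frac{e^{1/2}\,\rd e}{(k^2+e)^2}
 \le\log\Big(1+\frac1{w^2k^2}\Big)+\frac C{1+w|k|}.
$$
For $0<s<\frac12$ this is at most $C_s(w|k|)^{-2s}$. $\Box$

\end{document}
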